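\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\gd}{\gamma_{\downarrow}}
\newcommand{\gu}{\gamma_{\uparrow}}
\begin{document}

\title{THE CRITICAL TEMPERATURE FOR TELEPORTATION OF ATOMIC STATES IN A LOSSY CAVITY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In this article we find exactly when the state of a lambda atom can be
teleported by means of a cavity which loses photons, with atoms which decay and
with thermal radiation acting on both. If the atoms visit the cavity one at a
time, the dividing line is $k_BT_1=\hbar\omega/(4\,\mathrm{arsinh}\,\Co^{-1/2})$,
where $\omega$ is the cavity frequency and $\Co$ the cooperativity. Below $T_1$
we give a heralded scheme which exceeds the classical fidelity $2/3$. If the atoms
also have storage levels, it can be made deterministic with arbitrarily small
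error. At and above $T_1$ no protocol exceeds $2/3$, whatever the detuning,
pulses, auxiliary atoms and postselection. We also obtain the exact critical
temperature for any number of atoms in the cavity, and show that perfect control
of the field raises it only to $2T_1$.
\end{abstract}

\section{INTRODUCTION}

Teleportation \cite{Bennett} allows Alice to pass an unknown qubit to Bob by
means of a shared EPR state and a classical message. If she merely measures the
qubit and reports the result, the average fidelity is at most $2/3$
\cite{Massar}, so this is the value which a realization has to exceed. In cavity
QED the difficult step is the joint measurement on Alice's two atoms. Guerra
\cite{Guerra} proposed to perform it on three-level lambda atoms with a microwave
cavity prepared in a coherent state. That scheme succeeds in at most half of the
runs. It is derived in the dispersive limit, for a perfect cavity and for atoms
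which do not decay. At microwave frequencies the surroundings also feed thermal
photons into the cavity and excite the atoms.

Many schemes reduce these effects. One can excite the cavity only virtually
\cite{Zheng,Yang}, cool it with other atoms \cite{Sarkany}, or herald the runs
without loss \cite{SM,Borregaard}. For hot resonators there are deterministic
gates whose error falls as the inverse square root of a thermal cooperativity
\cite{Schuetz}. Rosenfeld \textit{et al} \cite{Rosenfeld} improved this to nearly
the inverse first power by measuring the resonator, and found the cooperativity
above which their protocol entangles two dephasing spins. These results concern
particular protocols. In the other direction, Benatti, Floreanini and Piani
\cite{BFP} used the partially transposed master equation to decide when a
Markovian bath entangles two atoms, and this leads to a limiting temperature for
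atoms in a common thermal field \cite{BF}. There are also general noise bounds
for Markovian couplings \cite{Kafri,Li}. A good cavity, however, is not a
Markovian bath for the atoms. It stores excitations, and auxiliary atoms can cool
it or put it in a nonclassical state. To our knowledge, the temperature up to
which the best protocol works has not been determined.

In this article we determine it. Let $\Co$ be the cooperativity, defined in
Eq.~(\ref{par}), and suppose that at most $k$ atoms are in the cavity at a time.
We define $T_k$ by
\begin{equation}
\cosh^2\frac{\hbar\omega}{2k_BT_k}
=\Big(1+\frac{1}{q\Co}\Big)\Big(1+\frac{1}{p\Co}\Big),
\qquad q=\min(1,k/2),\quad p=k-q. \label{Tk}
\end{equation}
For atoms which pass one at a time, as in Ref.~\cite{Guerra}, this gives
\begin{equation}
k_BT_1=\frac{\hbar\omega}{4\,\mathrm{arsinh}(\Co^{-1/2})}. \label{T1}
\end{equation}
Let $F$ be the fidelity averaged over all pure input states and over the accepted
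runs. We shall prove the following four statements.

\begin{itemize}
\item[(I)] For $T<T_k$, three-level atoms and one EPR state give heralded
teleportation with $F>2/3$. The fidelity comes arbitrarily close to the value
given by Eqs.~(\ref{x}) and (\ref{F}).
\item[(II)] For $T<T_k$ and any $\epsilon>0$, atoms with finitely many storage
levels give teleportation which accepts every run and has fidelity at least
$1-\epsilon$ for every input.
\item[(III)] For $T\geq T_k$ every protocol has $F\leq2/3$, however few runs it
accepts.
\item[(IV)] $T_k$ increases to $2T_1$ as $k\to\infty$. For $T\geq2T_1$ we have
$F\leq2/3$ even with any number of atoms inside and arbitrary error-free
operations on the cavity field.
\end{itemize}

Thus the supremum of the fidelity jumps from $1$ to $2/3$ at $T_k$. No dispersive
approximation or adiabatic elimination of the cavity is made, and $T_k$ does not
depend on the detuning. The criterion of Ref.~\cite{BF}, applied to two atoms in
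a strongly damped cavity, gives the value $T_2$, and the bound in (IV) is of the
Markovian kind found in Refs.~\cite{BFP,Kafri,Li}. The main new point is that
(III) holds for all control strategies and all coupling regimes, and is met
exactly by (I) and (II) for every $k$.

We call $A1$ the atom which carries the unknown state and $A4$ Bob's atom. A
protocol has finitely many atoms and steps, and obeys these rules.

\begin{itemize}
\item[(R1)] The cavity starts in a mixture of coherent states, for instance the
vacuum or a thermal state, uncorrelated with the atoms. Coherent fields may be
injected. The field is observed only through atoms, and the reservoirs are not
observed.
\item[(R2)] Atoms may enter and leave the cavity any number of times, with at
most $k$ inside. Outside it they are free of noise.
\item[(R3)] Instantaneous, error-free operations and measurements on single atoms
are allowed at any time, and every choice may depend on earlier results. An atom
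may carry a finite register, such as a nuclear spin, which is coupled neither to
the cavity nor to the reservoirs. This is what we mean by storage levels.
\item[(R4)] The atoms other than $A1$ may be prepared and processed jointly
without error.
\end{itemize}

Rule (R4) makes (III) stronger. For $k=1,2$ we use it only to supply the EPR
state in (I), and in (II) we do not use it at all.

\section{EPR STATES}

Let us begin with the dynamics. A lambda atom has an upper level $|a\rangle$ and
two degenerate lower levels $|b\rangle$ and $|c\rangle$, both coupled to
$|a\rangle$ by the cavity mode with strength $g$. We put
\[
|B\rangle=\frac{|b\rangle+|c\rangle}{\sqrt2},\quad
|D\rangle=\frac{|b\rangle-|c\rangle}{\sqrt2},\quad
\sigma=|B\rangle\langle a|,\quad \eta=|D\rangle\langle a|,\quad G=\sqrt2\,g .
\]
Let $w_j(t)$ be $1$ when atom $j$ is in the cavity and $0$ otherwise, and let
$S(t)=\sum_jw_j(t)\sigma_j$. In the frame rotating at the cavity frequency, with
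$\hbar=1$,
\begin{align}
H&=\Delta\sum_jw_j|a_j\rangle\langle a_j|+G\,(Sa^\dagger+S^\dagger a),\nonumber\\
\dot\rho&=-i[H,\rho]+\kappa(n+1)\mathcal D[a]\rho+\kappa n\,\mathcal D[a^\dagger]\rho
+\sum_jw_j\sum_J\mathcal D[J_j]\rho. \label{ME}
\end{align}
Here $\mathcal D[J]\rho=J\rho J^\dagger-\frac12\{J^\dagger J,\rho\}$, and $J$ runs
over $\sqrt{\gd}\,\sigma$, $\sqrt{\gd}\,\eta$, $\sqrt{\gu}\,\sigma^\dagger$ and
$\sqrt{\gu}\,\eta^\dagger$, with $\gd=\gamma(n+1)$ and $\gu=\gamma n$. This is
the usual thermal damping of the two transitions, each with spontaneous rate
$\gamma$, written in the basis $|B\rangle,|D\rangle$. We take $g,\kappa,\gamma,T>0$
and define
\begin{equation}
\Co=\frac{4G^2}{\kappa\gamma},\qquad \theta=\frac{\hbar\omega}{k_BT},\qquad
n=\frac{1}{e^\theta-1}, \label{par}
\end{equation}
so that $4n(n+1)=1/\sinh^2(\theta/2)$.

The field can be eliminated exactly. Consider a protocol which runs from time $0$
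to time $\tau$, and fix the results of all its measurements. The functions $w_j$
and the Kraus operators applied to the atoms are then fixed. Let the cavity start
in a displaced thermal state with $n_0$ thermal photons. Its freely evolving mean
field, including the injections, acts on each atom as a classical drive. The
fluctuations about the mean are Gaussian, with correlation functions
\begin{align}
\Gamma_<(t,t')&=\langle a^\dagger(t')a(t)\rangle
=ne^{-\kappa|t-t'|/2}+(n_0-n)e^{-\kappa(t+t')/2},\nonumber\\
\Gamma_>(t,t')&=\langle a(t)a^\dagger(t')\rangle=\Gamma_<(t,t')+R(t,t')+R(t',t),\nonumber\\
\Gamma_T(t,t')&=\langle \mathcal T a(t)a^\dagger(t')\rangle=\Gamma_<(t,t')+R(t,t'),
\label{corr}
\end{align}
where $R(t,t')=e^{-\kappa(t-t')/2}$ for $t>t'$ and $R(t,t')=0$ otherwise.

We call \emph{background} the Kraus operators of the protocol together with the
evolution of each atom under the detuning, the classical drives and the
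anticommutator terms of its dissipators. Write $X_L\rho=X\rho$ and
$X_R\rho=\rho X$. Expanding in $G$ and in the atomic jumps, and using Wick's
theorem for the field, we get the Feynman--Vernon form \cite{FV} of the map on
the atoms,
\begin{equation}
\mathcal E=\mathcal T e^{\Omega}, \label{FV}
\end{equation}
\begin{align}
\Omega={}&G^2\!\int\!\!\!\int\! dt\,dt'\Big\{
\Gamma_>(t,t')\,S(t)_LS^\dagger(t')_R+\Gamma_<(t,t')\,S^\dagger(t)_LS(t')_R\nonumber\\
&\qquad-\Gamma_T(t,t')\big[S^\dagger(t)_LS(t')_L+S(t)_RS^\dagger(t')_R\big]\Big\}\nonumber\\
&+\int\! dt\sum_jw_j(t)\sum_J J_j(t)_L\,J_j^\dagger(t)_R . \label{Om}
\end{align}
The symbol $\mathcal T$ inserts each factor into the background at the time it
carries. The kernels and the atomic operators are bounded and the background
consists of contractions. Hence the series (\ref{FV}) is dominated by an
exponential series and converges absolutely.

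Now we describe the scheme. It entangles one atom, which we take to be $A1$, with
a group of $m$ atoms. For $k=1$ and $k=2$ the group is the single atom $A2$, and
for $k\geq3$ we take $m=k-1$. The cavity is left in its thermal state, so that
$n_0=n$. We divide the time $\tau$ into $L$ equal steps. For $k=1$, $A1$ is inside
during the first half of each step and $A2$ during the second half. For $k\geq2$
all $k$ atoms stay inside. In every case $A1$ is inside for a fraction $q$ of the
time and each atom of the group for a fraction $w=p/m$.

In each atom we use the qubit
\begin{equation}
|0\rangle=|B\rangle,\qquad |1\rangle=\sqrt{1-\lambda^2}\,|D\rangle+\lambda|a\rangle,
\end{equation}
with $\lambda$ small, and we let $P$ be the projector on it and
$s=|0\rangle\langle1|$. After each step we test whether any atom is in the third,
orthogonal state, and discard the run if so. We also multiply $|1\rangle$ by
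$e^{-i\nu\tau/L}$, where $\nu$ is a frequency at our disposal. The repeated tests
produce Zeno dynamics \cite{Facchi}. Indeed, we have
\begin{align}
&P\sigma P=\lambda s,\qquad P\eta P=\lambda\sqrt{1-\lambda^2}\,|1\rangle\langle1|,\nonumber\\
&P\Big(-i\Delta|a\rangle\langle a|-\tfrac12\textstyle\sum_JJ^\dagger J\Big)P
=-\tfrac12\gu P+O(\lambda^2)|1\rangle\langle1| . \label{comp}
\end{align}
Let $L\to\infty$ in any term of (\ref{FV}). For distinct insertion times, each
inserted operator $X$ becomes $PXP$, and the background between insertions is
generated by the second line of (\ref{comp}), weighted by the fraction of time
spent inside. Each integration variable carries one factor $w_j(t)$, which
converges weakly to its average. The domination noted above is uniform in $L$, so
we may take the limit term by term.

Therefore the limiting map is again of the form (\ref{FV}), with $\sigma_j$
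replaced by $\lambda s_je^{-i\nu t}$ and $w_j$ by $q$ or $w$. Every term of
$\Omega$ is now of order $\lambda^2$. The background gives a common factor
$e^{-k\gu\tau}$, which we drop. Apart from this it and the $\eta$ terms are
diagonal, and change each matrix element only by a relative amount $O(\lambda^2)$.

For the group we use the states
\[
|\bar0\rangle=|0\cdots0\rangle,\qquad
|\bar1\rangle=\frac1{\sqrt m}\sum_js_j^\dagger|\bar0\rangle ,
\]
which for $k\leq2$ are just the states $|0\rangle$ and $|1\rangle$ of $A2$. We
start from $|0\bar1\rangle$ and at the end project the group on the span of
$|\bar0\rangle$ and $|\bar1\rangle$. For each of the three kernels let
\[
I_X=\int_0^\tau\!\!\!\int_0^\tau\Gamma_X(t,t')\,e^{i\nu(t-t')}\,dt\,dt',
\]
and put
\begin{equation}
N_1=q\gu\tau+q^2G^2I_<,\quad N_2=w\gd\tau+mw^2G^2I_>,\quad M=qw\sqrt m\,G^2I_T .
\end{equation}
Up to relative corrections $O(\lambda^2)$, the final state has the elements
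\begin{align}
\langle0\bar1|\rho|0\bar1\rangle&=1,&
\langle1\bar0|\rho|0\bar1\rangle&=-\lambda^2M,\nonumber\\
\langle1\bar1|\rho|1\bar1\rangle&=\lambda^2N_1,&
\langle0\bar0|\rho|0\bar0\rangle&=\lambda^2N_2,\nonumber\\
\langle1\bar0|\rho|1\bar0\rangle&=\lambda^4(N_1N_2+|M|^2).&& \label{rho}
\end{align}
The elements of order $\lambda^2$ come from a single factor $\Omega$. In the last
one, $A1$ is raised and the group is lowered in both the ket and the bra. These
four operators can be paired atom by atom, which gives $N_1N_2$, or side by side,
which gives $|M|^2$. All other elements vanish, apart from the conjugate of the
coherence, because each term of $\Omega$ changes the number of excitations in the
ket and in the bra by the same amount.

As in the extraction of entanglement from a field by weak probes \cite{Reznik},
what matters is the ratio $x=|M|^2/(N_1N_2)$, and the entanglement can be
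concentrated by local filters. A filter on one atom is performed by transferring
part of an amplitude to the third level and finding that level empty. Let
$y=\sqrt{1+x}$. We multiply the amplitude of $|1\rangle$ in $A1$, relative to that
of $|0\rangle$, by $1/(\lambda\sqrt{yN_1})$. We multiply the amplitude of
$|\bar0\rangle$, relative to that of $|\bar1\rangle$, by $1/(\lambda\sqrt{yN_2})$,
and we remove the phase of $-M$. As $\lambda\to0$ the normalized state becomes
\begin{equation}
\rho_x=\frac{(y+\sqrt x)\,\Phi^++(y-\sqrt x)\,\Phi^-+\Psi^++\Psi^-}{2y+2}, \label{rhox}
\end{equation}
where $\Phi^\pm$ and $\Psi^\pm$ are the projectors on the Bell states
$(|0\bar1\rangle\pm|1\bar0\rangle)/\sqrt2$ and
$(|0\bar0\rangle\pm|1\bar1\rangle)/\sqrt2$. The weight of the EPR state $\Phi^+$ is
\begin{equation}
f=\frac12+\frac{\sqrt x-1}{2+2\sqrt{1+x}}. \label{f}
\end{equation}

It remains to compute $x$. Let $\ell=\kappa^2/(\kappa^2+4\nu^2)$, which can have
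any value in $(0,1]$. For $\tau\to\infty$,
\[
\frac{I_<}{\tau}\to\frac{4n\ell}{\kappa},\qquad
\frac{I_>}{\tau}\to\frac{4(n+1)\ell}{\kappa},\qquad
\frac{I_T}{\tau}\to\frac{4n\ell}{\kappa}+\frac1{\kappa/2-i\nu},
\]
and the squared modulus of the last limit is
$(4\ell/\kappa)^2[n(n+1)+1/(4\ell)]$. Using $mw=p$ we get
\begin{equation}
x\to\frac{1+\ell^{-1}\sinh^2(\theta/2)}
{\big(1+\frac1{q\Co\ell}\big)\big(1+\frac1{p\Co\ell}\big)}. \label{x}
\end{equation}
For $\nu=0$ this is $\cosh^2(\theta/2)/\cosh^2(\theta_k/2)$, where
$\theta_k=\hbar\omega/k_BT_k$. Hence $x>1$ and $f>1/2$ whenever $T<T_k$. Choosing
first $\tau$ large, then $\lambda$ small and then $L$ large, we obtain a finite
procedure which succeeds with positive probability and prepares a state as close
to (\ref{rhox}) as we wish.

\section{TELEPORTATION}

Let us first treat atoms without storage levels. Alice and Bob share the EPR state
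$(|\bar0\rangle|0_4\rangle+|\bar1\rangle|1_4\rangle)/\sqrt2$ of the group and atom
$A4$. Alice receives $A1$ in an unknown state $\zeta|b_1\rangle+\xi|c_1\rangle$
and turns it by a pulse into $\zeta|0\rangle+\xi|1\rangle$.

She now uses the procedure of section 2 as a measurement. She applies the filters
first, lets the atoms interact with the cavity as before, and accepts the run if
she finally detects $A1$ in $|1\rangle$ and every atom of the group in
$|0\rangle$. If $\rho$ is the state after the filters, the probability of
acceptance is $\Tr(E\rho)$ for an operator $E\geq0$. The same terms of (\ref{FV})
which gave (\ref{rho}) give, with the same accuracy and common factor,
\begin{align}
\langle1\bar0|E|1\bar0\rangle&=1,&
\langle1\bar0|E|0\bar1\rangle&=-\lambda^2M,\nonumber\\
\langle0\bar0|E|0\bar0\rangle&=\lambda^2N_1,&
\langle1\bar1|E|1\bar1\rangle&=\lambda^2N_2,\nonumber\\
\langle0\bar1|E|0\bar1\rangle&=\lambda^4(N_1N_2+|M|^2).&&
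\end{align}
This is (\ref{rho}) with both qubits flipped, except for the phase of the
coherence. Alice therefore applies the two filter factors of section 2 to
$|0\rangle$ and $|\bar1\rangle$, and removes that phase. In the limit, the whole
measurement is described by a multiple of $\rho_x$.

A projection on $\Phi^+$ leaves Bob with $\zeta|1_4\rangle+\xi|0_4\rangle$, so he
exchanges his two levels when Alice reports success. Each of the other three Bell
projectors in (\ref{rhox}) then leaves him with a different Pauli error. The
result is a Pauli channel which makes no error with probability $f$, and its
average fidelity is
\begin{equation}
F=\frac{2f+1}{3}=\frac23+\frac{\sqrt x-1}{3+3\sqrt{1+x}}. \label{F}
\end{equation}
This proves (I). For $\Co\geq2$ the choice $\ell=2/\Co$ in (\ref{x}) gives
$x\geq\frac14+\frac18\Co\sinh^2(\theta/2)$. Thus $F$ tends to $1$ when $\Co$ grows
at fixed temperature. Taking $\ell=1$, it also tends to $1$ when $T\to0$ at any
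fixed $\Co$.

Now let the atoms have storage levels. We use the purification procedure of
Bennett \textit{et al} \cite{BBPSSW}. Random local rotations bring a pair with EPR
weight $f$ to the Werner form. Local operations on two such pairs then yield, with
positive probability, one pair with weight
\[
f'=\frac{f^2+(1-f)^2/9}{f^2+2f(1-f)/3+5(1-f)^2/9},
\]
and for $f>1/2$ the iterates converge to $1$.

For $T<T_k$ Alice produces pairs with $f>1/2$ as in section 2 and moves each half
to the register of the atom which holds it. For $k\geq3$ the half held by the
group is moved to the register of $A2$ by rule (R4). Between attempts she waits
until the cavity is as close to its thermal state as required. Each local
operation of the purification acts within one atom, so it is allowed by (R3).

Finitely many rounds give weight at least $1-\epsilon/4$. They need a finite
register and succeed with positive probability. A finite number of repetitions
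therefore reduces the probability of total failure below $\epsilon/4$. Including
the failed cases, we have a Werner pair with weight at least $1-\epsilon/2$.

Alice and Bob prepare such a pair in $A2$ and $A4$ when they meet. For $k\leq2$
they do so in the same hot cavity, and for $k\geq3$ they use (R4). Later Alice
moves the unknown state to the register of $A1$, where the noise does not reach
it, and prepares a second pair in $A1$ and $A2$. She makes one Bell measurement
inside $A1$ and one inside $A2$, and Bob applies the corresponding Pauli
corrections. The state has now undergone two standard teleportations, each of
which is a Pauli channel with error probability at most $\epsilon/2$. No run is
discarded and the fidelity is at least $1-\epsilon$ for every input. This proves
(II).

These constructions locate the threshold, and we have not optimized their cost.
The acceptance probability in (I) tends to zero in the limits which lead to
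(\ref{F}). The duration and the register in (II) grow as $\epsilon\to0$ or
$T\to T_k$. We do not know whether (II) holds without storage levels.

\section{THE CRITICAL TEMPERATURE}

Let us now show that nothing can be gained for $T\geq T_k$. Consider any protocol
obeying (R1)--(R4), and fix its measurement results and one Kraus operator for
each operation. By linearity we may take the initial field to be coherent, so that
$n_0=0$. Let $\Theta$ be the transposition of $A1$, including its register, in a
basis in which $\sigma$ and $\eta$ are real. We shall show that
$\Theta\mathcal E\Theta$ is completely positive.

Each background operator is a product of an operator on $A1$ and an operator on
the other atoms. Conjugation by $\Theta$ replaces the first factor by its complex
conjugate, so it gives a background of the same form. Write $S=U+V$, where
$U=w_1\sigma_1$ and $V$ is the sum over the other atoms. In (\ref{Om}) the
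conjugation makes the exchanges
\begin{equation}
U_L\leftrightarrow U_R^\dagger,\qquad U_L^\dagger\leftrightarrow U_R . \label{ex}
\end{equation}
The terms which contain only $A1$, or do not contain it, are unchanged as a whole.
The mixed terms with $\Gamma_>$ and $\Gamma_<$ now act on one side of the density
matrix only, and they occur in adjoint pairs. The mixed terms with $\Gamma_T$ now
act on both sides, and become
\[
-G^2\Gamma_T(t,t')\big[U^\dagger(t)_LV^\dagger(t')_R+V(t')_LU(t)_R
+V^\dagger(t)_LU^\dagger(t')_R+U(t')_LV(t)_R\big].
\]
The new exponent has therefore the form
\begin{equation}
A_L+A_R^\dagger+\sum_{\mu\mu'}\int\!\!\!\int dt\,dt'\,
\mathcal N_{\mu\mu'}(t,t')\,X_\mu(t)_L\,X_{\mu'}^\dagger(t')_R , \label{form}
\end{equation}
where $A$ collects the terms acting on the left and the $X_\mu$ are the operators
$\sigma_j,\sigma_j^\dagger,\eta_j,\eta_j^\dagger$. The kernel $\mathcal N$ is real
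and symmetric, and is a bounded operator on square-integrable functions.

It is enough to prove that $\mathcal N\geq0$. Indeed, left and right
multiplications commute, so the two sides are ordered separately. The term of
order $r$ in $\mathcal N$ is then
\[
\rho\mapsto\frac1{r!}\int\!\!\!\int d\mathbf t\,d\mathbf t'\,
\mathcal N^{\otimes r}(\mathbf t,\mathbf t')\,K_r(\mathbf t)\,\rho\,K_r(\mathbf t')^\dagger ,
\]
where $\mathbf t$ lists $r$ times and indices, and $K_r(\mathbf t)$ is the ordered
product of the background, $e^A$ and the $r$ operators $X_\mu$. The function $K_r$
is bounded. If $\mathcal N\geq0$, we insert an orthonormal basis between the two
square roots of $\mathcal N^{\otimes r}$ and obtain a Kraus decomposition.

The $\eta$ terms form a nonnegative diagonal block of $\mathcal N$. The rest
splits into two blocks. The first contains $\sigma_1^\dagger$ and the $\sigma_j$
with $j\neq1$, so that $A1$ absorbs and the other atoms emit. In the second these
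roles are exchanged. Consider either block. Assign a real function $v_j(t)$ to
each absorbing atom and $h_j(t)$ to each emitting atom, vanishing when that atom
is outside, and put $v=\sum v_j$ and $h=\sum h_j$. After a change of sign of all
the $v_j$, the quadratic form of the block is
\begin{align}
Q&=\gu\sum_j\|v_j\|^2+\gd\sum_j\|h_j\|^2+G^2W,\nonumber\\
W&=(v,\Gamma_<v)+(h,\Gamma_>h)+2(v,\Gamma_Th), \label{Q}
\end{align}
with the scalar product of $L^2[0,\tau]$.

Let $\chi=v+h$ and
\[
Z(t)=\int_t^\tau e^{-\kappa(t'-t)/2}\chi(t')\,dt' .
\]
Then $(\chi,Rh)=(Z,h)$. Since $\chi=\kappa Z/2-\dot Z$ and $Z(\tau)=0$, we also have
\begin{equation}
2(\chi,R\chi)=2(Z,\chi)=\kappa\|Z\|^2+Z(0)^2. \label{ibp}
\end{equation}
From (\ref{corr}) with $n_0=0$ it follows that
$(\chi,\Gamma_<\chi)=n\kappa\|Z\|^2$, and hence
\[
W=(\chi,\Gamma_<\chi)+2(\chi,Rh)=n\kappa\|Z\|^2+2(Z,h).
\]
For any $u\in[0,1]$ we can write $h=u\chi+(1-u)h-uv$. Using (\ref{ibp}) again,
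\begin{equation}
W=(n+u)\kappa\|Z\|^2+uZ(0)^2+2\big(Z,(1-u)h-uv\big).
\end{equation}
Now we complete the square in each $v_j(t)$ and each $h_j(t)$. If $m_a(t)$
absorbing atoms and $m_e(t)$ emitting atoms are inside at time $t$, we get
\begin{equation}
Q\geq G^2\!\int\! dt\,Z(t)^2\Big[\kappa(n+u)-m_a(t)\frac{G^2u^2}{\gu}
-m_e(t)\frac{G^2(1-u)^2}{\gd}\Big]. \label{Qb}
\end{equation}
Let $\alpha,\beta\geq0$ with $\alpha+\beta=\theta/2$, and choose $u$ by
$n+u=ne^{2\alpha}=(n+1)e^{-2\beta}$. The bracket in (\ref{Qb}) becomes
\[
\kappa(n+u)\big[1-\Co\,(m_a\sinh^2\alpha+m_e\sinh^2\beta)\big].
\]
We make this choice in the first block, and the choice with $\alpha$ and $\beta$
exchanged in the second. Let $w'(t)$ be the number of atoms other than $A1$ in the
cavity. Both blocks are nonnegative provided that, at all times,
\begin{equation}
\Co\,(w_1\sinh^2\alpha+w'\sinh^2\beta)\leq1. \label{cond}
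\end{equation}

To find $\alpha$ and $\beta$, put $y_1=q\Co$, $y_2=p\Co$ and $Y=2+y_1+y_2$, and
define $\alpha_0,\beta_0>0$ by
\[
\sinh^2\alpha_0=\frac{1+y_2}{y_1Y},\qquad \sinh^2\beta_0=\frac{1+y_1}{y_2Y}.
\]
Then $\Co(q\sinh^2\alpha_0+p\sinh^2\beta_0)=1$, and
\[
\cosh^2\alpha_0=\frac{(1+y_1)(Y-1)}{y_1Y},\qquad
\cosh^2\beta_0=\frac{(1+y_2)(Y-1)}{y_2Y}.
\]
The addition formula gives
$\cosh^2(\alpha_0+\beta_0)=(1+y_1)(1+y_2)/(y_1y_2)$, that is,
$\alpha_0+\beta_0=\theta_k/2$. For $k\leq2$ we have $\alpha_0=\beta_0$, and for
$k\geq3$ we have $\alpha_0>\beta_0$ and $q=1$. Since $w_1\leq1$ and
$w_1+w'\leq k$, in both cases
\[
w_1\sinh^2\alpha_0+w'\sinh^2\beta_0\leq
k\sinh^2\beta_0+q(\sinh^2\alpha_0-\sinh^2\beta_0)=\frac1\Co .
\]
If $T\geq T_k$, then $\theta\leq\theta_k$, and $\alpha=\alpha_0\theta/\theta_k$,
$\beta=\beta_0\theta/\theta_k$ satisfy (\ref{cond}). Therefore
$\Theta\mathcal E\Theta$ is completely positive, and so is its sum over any set of
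accepted results.

The bound on the fidelity follows in the standard way \cite{Horodecki,Rains}. Let
$\Lambda$ be the unnormalized map from the unknown qubit to Bob's qubit. If Bob's
atom ends outside its qubit space we replace its state by $|0_4\rangle$, which
cannot lower $F$. Since $A1$ is initially uncorrelated with the other atoms and is
finally traced out, the map $\rho\mapsto\Lambda(\rho^T)$ is completely positive.
Hence $\mathcal J=(\mathrm{id}\otimes\Lambda)(\Psi^+)$ has a positive partial
transpose. The partial transpose of $\Psi^+$ is half the swap operator, so
$\Tr(\Psi^+\mathcal J)\leq\frac12\Tr\,\mathcal J$. For a Kraus operator $K$ of
$\Lambda$, the average of $|\langle\psi|K|\psi\rangle|^2$ over pure states is
$(|\Tr K|^2+\Tr K^\dagger K)/6$. Consequently
\begin{equation}
F=\frac{\int d\psi\,\langle\psi|\Lambda(\psi)|\psi\rangle}{\int d\psi\,\Tr\,\Lambda(\psi)}
=\frac13+\frac23\,\frac{\Tr(\Psi^+\mathcal J)}{\Tr\,\mathcal J}\leq\frac23 , \label{23}
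\end{equation}
which proves (III).

Finally, let us allow any number of atoms inside, and arbitrary joint operations
on the field and the atoms other than $A1$. The reservoirs remain unobserved. We
now keep the field and transpose $A1$ directly in (\ref{ME}), following
Ref.~\cite{BFP}. While $A1$ is inside, its coupling to the field combines with the
jump terms into
\begin{align*}
&\gd\,\sigma_1\rho\sigma_1^\dagger+\kappa n\,a^\dagger\rho a
-iG(a^\dagger\rho\sigma_1^\dagger-\sigma_1\rho a)\\
&+\gu\,\sigma_1^\dagger\rho\sigma_1+\kappa(n+1)\,a\rho a^\dagger
-iG(a\rho\sigma_1-\sigma_1^\dagger\rho a^\dagger).
\end{align*}
Each line has a $2\times2$ coefficient matrix with positive diagonal and
determinant $\kappa\gamma n(n+1)-G^2$. The terms proportional to $G$ have zero
total trace, and the remaining terms keep their form. So the transposed equation
is of Lindblad type when $\Co\sinh^2(\theta/2)\leq1$, and (\ref{23}) applies again.
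By (\ref{T1}) this condition is $T\geq2T_1$. On the other hand, (\ref{Tk}) shows
that $T_k$ increases with $k$ and that $\Co\sinh^2(\theta_k/2)\to1$. This proves
(IV).

As an illustration, take $\omega/2\pi=50$ GHz and a quality factor of $10^8$, as
quoted in Ref.~\cite{Guerra}, with $G/2\pi=25$ kHz and $1/\gamma=30$ ms. Then
$\Co\approx9\times10^5$ and $T_1\approx580$ K. Within the model (\ref{ME}) and the
rules above, such a cavity allows teleportation at room temperature, while above
about $1200$ K no control of the atoms or of the field can exceed the classical
fidelity.

\end{document}
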